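\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Closed-Form Positive Barycentric Coordinates on Non-Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct generalized barycentric coordinates that are strictly positive, real analytic and given in closed form on every polytope with triangulated boundary, convex or not, in any dimension.
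For a boundary with $m$ facets, all coordinates of a point are obtained from a fixed sequence of $O(m)$ arithmetic operations and square roots, with no interior mesh, iterative solver or case distinction.
The coordinates are affine on each facet, affinely invariant, and analytic in the vertex positions.
Their gradients are bounded up to the boundary by a polynomial in the number of vertices and one shape parameter.
At a logarithmic extra cost, the total weight of the vertices hidden from a point can be made arbitrarily small.
We show that the square roots cannot be avoided, and give applications to bijective mappings and to serendipity elements on non-convex cells.
\end{abstract}

\section{Introduction}

Generalized barycentric coordinates express each point of a polytope as an average of the vertices. They are used for interpolation, for finite elements and for the deformation of shapes enclosed in a cage~\cite{F15,S24}.
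On convex polytopes there are explicit formulas for smooth, positive coordinates. The cages used in practice are rarely convex, however, and there the standard constructions each give something up.
Mean value coordinates become negative, their positive variants lose smoothness, and harmonic or entropy-based coordinates require a numerical solver; see~\cite{S24} and~\cite[Section 2.1]{XCD26}.
For planar polygons, positivity and smoothness have been reconciled with explicit evaluation by means of an interior triangulation~\cite{APH17} or repeated smoothing~\cite{DCH20}.
To our knowledge, it has remained open to find a closed formula for positive, smooth coordinates on general polyhedra.
We give such a formula in every dimension.

The formula depends only on the combinatorics of the boundary and on an exponent $N$, which may be any power of two with $N\ge 2$. It has length $O(m\log N)$ for a boundary with $m$ facets.
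Already for $N=2$ it yields coordinates that are strictly positive, affinely invariant and real analytic in both the point and the vertices (Theorem~\ref{th:main}).
They take the standard piecewise linear boundary values and are Lipschitz on the closed polytope (Theorem~\ref{th:deriv}).
Increasing $N$ suppresses the influence of vertices that are hidden from the point, such as those in a neighboring finger of a hand-shaped cage (Theorem~\ref{th:local}).

\begin{figure}[ht]
\[
\begin{array}{ccccccccc}
\rho & \longrightarrow & \mu & \longrightarrow & \{a^S\} & \longrightarrow & \bar a & \longrightarrow & \lambda\\[2pt]
\text{Distance} && \text{Boundary data} && \text{Candidates} && \text{Average} && \text{Coordinates}
\end{array}
\]
\caption{The stages of the formula. The vector $\mu$ is positive but need not have linear precision. The vector $\bar a$ has both properties approximately, and $\lambda$ has both exactly.}
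\label{fg:stages}
\end{figure}

The stages are listed in Figure~\ref{fg:stages}.
An analytic substitute $\rho$ for the distance to the boundary sets the scale of all smoothing.
It is used to extend the boundary data to a positive partition of unity $\mu$.
Each boundary face $S$ then proposes a vector $a^S$, in which weight is moved onto the vertices of $S$ so as to restore linear precision.
Because every ray from an interior point meets the boundary, at least one proposal is non-negative and almost exact.
A weighted average favors such proposals, and a final linear correction removes the remaining error.

Section~\ref{sec:bkgd} fixes notation and reviews earlier constructions.
Section~\ref{sec:reduce} reduces the problem to an approximate one.
Section~\ref{sec:dist} defines $\rho$ and $\mu$, and Section~\ref{sec:construct} completes the formula and proves positivity.
Boundary values and derivative bounds are established in Section~\ref{sec:deriv}, and locality in Section~\ref{sec:local}.
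Section~\ref{sec:appl} contains the applications and discusses limitations.

\section{Background and Notation}
\label{sec:bkgd}

Fix $d\ge2$. Let $K$ be a pure simplicial complex of dimension $d-1$ with vertex set $\{1,\ldots,n\}$.
It has $m$ facets and $M\le 2^dm$ faces, counting the empty face.
Let $V$ be the $d\times n$ matrix whose columns $v_j$ are the vertex positions.
For a non-empty face $S$ put
\[
\Sigma_S:=\conv\{e_j: j\in S\}\subset\R^n,\qquad \Gamma_S:=V\Sigma_S,\qquad \Gamma:=\bigcup_S\Gamma_S .
\]
We call $V$ a \textbf{cage} if it is injective on $\bigcup_S\Sigma_S$. The inverse map $\varphi:\Gamma\to\R^n$ is then the vector of piecewise linear hat functions.
A \textbf{polytope} is a non-empty bounded open set $\Omega$ with $\partial\Omega=\Gamma$ for some cage.
This covers polygons with holes and, once their faces are triangulated, polyhedra of any topology.

For $a\in\R^n$, write $a=a_+-a_-$ for its positive and negative parts, $a(S):=\sum_{j\in S}a_j$, and $\|a\|$, $\|a\|_1$ for its Euclidean and $\ell^1$ norms.
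For $x\in\Omega$ put
\[
\delta:=\dist(x,\Gamma),\qquad \Delta_S:=\dist(x,\Gamma_S).
\]
Let $\pi_S$ be the orthogonal projection of $x$ onto the affine hull of $\Gamma_S$, and let $h_S:=|x-\pi_S|$.
Let $b^S\in\R^n$ be the vector of barycentric coordinates of $\pi_S$ with respect to $\Gamma_S$, extended by zeros. It is an affine function of $x$.
The argument $x$ is usually omitted.

\subsection{Coordinates on Non-Convex Polytopes}

We seek a map $\lambda:\Omega\to\R^n$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{P\arabic{enumi}.}
\item \textbf{Positivity:} $\lambda_j>0$ in $\Omega$ for every $j$.
\item \textbf{Linear precision:} $\sum_j\lambda_j=1$ and $V\lambda(x)=x$.
\item \textbf{Boundary values:} $\lambda$ extends continuously to $\overline\Omega$, with $\lambda=\varphi$ on $\Gamma$.
\item \textbf{Analyticity:} $\lambda$ is real analytic jointly in $x\in\Omega$ and $V$.
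\item \textbf{Affine invariance:} $\lambda$ is unchanged when an invertible affine map is applied to $x$ and all $v_j$.
\item \textbf{Closed form:} $\lambda$ is computed from $(x,V)$ by a finite sequence of arithmetic operations and square roots, and the sequence does not depend on $x$ or $V$.
\end{enumerate}

Mean value coordinates~\cite{F03,HF06,JSW05} are explicit and satisfy P2 and P3, but P1 fails in general.
Positive mean value coordinates~\cite{LKCL07} and positive Gordon--Wixom coordinates~\cite{MLS11} are non-negative but have limited smoothness on polytopes.
Harmonic coordinates~\cite{JMDGS07} are defined by a boundary value problem. Maximum entropy~\cite{HS08}, maximum likelihood~\cite{CDH23} and variational coordinates~\cite{DSSS23} are defined by optimization problems.

The two closest results concern the plane.
The blended coordinates of Anisimov, Panozzo and Hormann~\cite{APH17} are explicit, non-negative and locally supported. They are defined piecewise over a constrained Delaunay triangulation, so they are not analytic, and the formula changes when the triangulation does.
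The iterative coordinates of Deng, Chang and Hormann~\cite{DCH20} remove the negative values of mean value coordinates on a simple polygon after finitely many smoothing passes, the number needed depending on the polygon.
In real algebraic geometry, square roots are a classical means of producing analytic approximations of semialgebraic functions~\cite[Section 8.8]{BCR98}. Those general theorems do not provide a short formula or the derivative bounds proved here.

\subsection{Normalization and Geometric Estimates}

Since $\Omega\subset\conv\Gamma$, the vertices affinely span $\R^d$.
Let $\bar v$ be their mean, and let $R$ be the Cholesky factor in $RR^T=\sum_j(v_j-\bar v)(v_j-\bar v)^T$.
After the change of variables $x\mapsto R^{-1}(x-\bar v)$ we have
\begin{equation}\label{eq:norm}
V\one=0,\qquad VV^T=I,
\end{equation}
where $\one=(1,\ldots,1)^T$. We assume (\ref{eq:norm}) until Section~\ref{sec:appl}.
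It implies $|Va|\le\|a\|$. Hence $\overline\Omega$ lies in the closed unit ball and $\delta\le1$.

The \textbf{separation} $\gamma$ is the least distance between $\Gamma_S$ and $\Gamma_{S'}$ over disjoint non-empty faces $S,S'$. It is positive for every cage. Our only shape parameter is $L:=2/\gamma\ge1$. It appears in the estimates but not in the formula.

\begin{lemma}\label{lem:basic}
(i) The maps $\varphi$ and $b^S$ are $L$-Lipschitz.

(ii) If the entries of $a\in\R^n$ sum to one and $a_j\le0$ for $j\notin S$, then $\dist(Va,\Gamma_S)\le2\|a_-\|_1$.
\end{lemma}
\begin{proof}
For distinct $y,z\in\Gamma$, splitting into positive and negative parts gives $\varphi(y)-\varphi(z)=s(\alpha-\alpha')$, where $s>0$, $\alpha\in\Sigma_S$, $\alpha'\in\Sigma_{S'}$, and $S,S'$ are disjoint faces.
Thus $|y-z|\ge s\gamma$ and $\|\varphi(y)-\varphi(z)\|\le2s$.
The map $b^S$ is the affine extension of $\varphi|_{\Gamma_S}$ composed with an orthogonal projection, which proves (i).
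For (ii), the vector $a_+/\|a_+\|_1$ lies in $\Sigma_S$ and has $\ell^1$ distance $2\|a_-\|_1$ from $a$.
\end{proof}

\subsection{Smooth Positive Parts and Averages}

Two familiar devices replace all case distinctions.
The first is the smoothed positive part, of the kind used in Rvachev's theory of R-functions~\cite{Sh07}:
\[
[s]_\beta:=\tfrac12\left(s+\sqrt{s^2+\beta^2}\right),\qquad \beta\ge0.
\]
It is positive for $\beta>0$ and satisfies
\begin{equation}\label{eq:plus}
s_+\le[s]_\beta\le s_++\beta/2,\qquad [s]_\beta\ge(s+\beta)/2,\qquad [s]_\beta[-s]_\beta=\beta^2/4 .
\end{equation}
The second is Shepard's inverse power weighting~\cite{Sh68}. Fix a power of two $N\ge2$.
Given at most $M$ positive numbers $q_S$, their \textbf{Shepard weights} are $\omega_S:=q_S^{-N}/\sum_{S'}q_{S'}^{-N}$. They satisfy
\begin{equation}\label{eq:shepard}
\omega_S\le\left(\frac{\min q}{q_S}\right)^N\le\frac{\min q}{q_S},\qquad\text{and so}\qquad \sum_S\omega_Sq_S\le M\min q .
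\end{equation}

\section{Reducing Positive Coordinates to Approximate Coordinates}
\label{sec:reduce}

It suffices to represent a slightly displaced point with slightly inaccurate weights.
Given $0<t\le1/2$, put $x':=(1+t)x$. Define the \textbf{defect} of $a\in\R^n$ by
\[
\df(a):=|Va-x'|+\|a_-\|_1 .
\]
This is a convex function of $a$.

\begin{lemma}\label{lem:correct}
If the entries of $a$ sum to one and $\df(a)\le t/(2n)$, then
\begin{equation}\label{eq:lambda}
\lambda:=\frac1{1+t}\left(a+\frac tn\one+V^T(x'-Va)\right)
\end{equation}
satisfies P2, and $\lambda_j\ge t/(3n)$ for every $j$.
\end{lemma}
\begin{proof}
By (\ref{eq:norm}), the vector in parentheses has entry sum $1+t$ and is mapped by $V$ to $x'$.
Since $|v_j|\le1$, its $j$th entry is at least $t/n-\df(a)\ge t/(2n)$.
\end{proof}

The last term of (\ref{eq:lambda}) is the usual least squares restoration of linear precision; compare~\cite{dGD24}.
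To preserve the boundary values, $t$ must tend to zero at $\Gamma$. We therefore need a closed form for the distance to $\Gamma$, up to bounded factors.

\section{Closed Forms for the Distance and the Boundary Data}
\label{sec:dist}

\subsection{The Distance}

We proceed by induction on the dimension of a face.
For a vertex, put $\rho_{\{j\}}:=|x-v_j|$. Once $\rho_S$ is defined for all faces of dimension $k$, put
\[
r_k:=\Big(\sum_{\dim S=k}\rho_S^{-2}\Big)^{-1/2}.
\]
Let $S$ have dimension $k\ge1$. For $j\in S$, the function $\ell_j:=b^S_j/|\nabla b^S_j|$ is the signed distance from $\pi_S$ to the affine hull of the side of $\Gamma_S$ opposite $v_j$. With $\beta:=r_{k-1}/d$, define
\begin{equation}\label{eq:rho}
u_S:=\sum_{j\in S}[-\ell_j]_\beta-\frac\beta2,\qquad
\rho_S:=\frac1{d+1}\sqrt{h_S^2+[u_S]_{h_S}^2}.
\end{equation}
Here and below, $h_S$ enters only through the polynomial $h_S^2$. Finally, put $\rho:=r_{d-1}$.

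\begin{lemma}\label{lem:dist}
For $x\in\Omega$ and every non-empty face $S$,
\[
\frac{\Delta_S}{4d(d+1)L}\le\rho_S\le\Delta_S,\qquad\text{and hence}\qquad \frac{\delta}{4d(d+1)L\sqrt m}\le\rho\le\delta .
\]
If $\dim S\ge1$, then also $\sqrt{h_S^2+u_S^2}\ge\Delta_S/(4dL)$.
\end{lemma}
\begin{proof}
The claim for vertices is clear. Let $\dim S=k\ge1$ and $r:=r_{k-1}$.
By induction, $r$ is positive and at most the distance from $x$ to the relative boundary of $\Gamma_S$.

We first show that $u_S\le d\Delta_S$.
Each $\ell_j$ is at least $-\Delta_S$, and at most $k\le d-1$ of them are negative.
If $r\le2\Delta_S$, then (\ref{eq:plus}) gives $u_S\le k\Delta_S+k\beta/2\le d\Delta_S$.
If $r>2\Delta_S$, the point of $\Gamma_S$ nearest to $x$ lies in the relative interior. It therefore equals $\pi_S$, and $\ell_j\ge r-\Delta_S>r/2$ for all $j\in S$.
By (\ref{eq:plus}), $[-\ell_j]_\beta\le\beta^2/(2r)=\beta/(2d)$, so $u_S\le0$.
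In both cases $[u_S]_{h_S}\le(d+\frac12)\Delta_S$. Since $1+(d+\frac12)^2\le(d+1)^2$, we get $\rho_S\le\Delta_S$.

If $\ell_j<0$, then (\ref{eq:plus}) gives $u_S\ge|\ell_j|/2$.
Since $|\nabla b_j^S|\le L$, it follows that $\|b^S_-\|_1\le2dL(u_S)_+$. By Lemma~\ref{lem:basic}(ii),
\[
\Delta_S^2=h_S^2+\dist(\pi_S,\Gamma_S)^2\le(4dL)^2\left(h_S^2+(u_S)_+^2\right),
\]
which gives both lower bounds for $S$. The bounds on $\rho$ follow because the facets cover $\Gamma$.
\end{proof}

From now on
\begin{equation}\label{eq:t}
t:=\rho/N,\qquad x':=(1+t)x .
\end{equation}
Then $|x'-x|\le t\le\delta/2$. In particular $x'\in\Omega$ and $\dist(x',\Gamma)\ge\delta/2$.

\subsection{The Boundary Data}

For each non-empty face put
\[
\sigma_S:=\sqrt{h_S^2+t^2}+2\sum_{j\in S}[-b^S_j]_t .
\]
These numbers satisfy
\begin{equation}\label{eq:sigma}
\sigma_S\ge\Delta_S,\qquad \min_S\sigma_S\le\delta+(d+1)t .
\end{equation}
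The first inequality follows from Lemma~\ref{lem:basic}(ii). For the second, take the face whose relative interior contains a point of $\Gamma$ nearest to $x$. It has $h_S=\delta$ and $b^S\ge0$.

Let $w_S$ be the Shepard weights of the $\sigma_S$, and define
\begin{equation}\label{eq:mu}
\nu:=\sum_Sw_Sb^S,\qquad Z:=\sum_{j=1}^n[\nu_j]_t,\qquad \mu_j:=[\nu_j]_t/Z .
\end{equation}
Then $Z\ge\sum_j\nu_j=1$, and $\mu$ has positive entries that sum to one.

\section{Construction of the Coordinates on Arbitrary Polytopes}
\label{sec:construct}

Put $p:=V\mu$ and $g:=x'-p$. We must change $\mu$ so that $p$ moves by $g$.
Maximum entropy coordinates correct a prior of this kind by nonlinear optimization~\cite{HS08}. We instead solve one linear system of size at most $d$ for each face and average the results.
Averages over many simplices also appear in~\cite{F97,DSSS23}.

For a facet $F$ put $L_F^2:=\sum_{j\in F}|\nabla b^F_j|^2$. Then $b^F$ is $L_F$-Lipschitz, and $1\le L_F\le\sqrt d\,L$, the lower bound coming from $Vb^F=\pi_F$. Define
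\begin{equation}\label{eq:param}
\psi^2:=\sum_F\left(L_F^2+\frac{\|b^F-\mu\|^2}{\rho_F^2}\right),\quad
\eps:=\frac t{5nM},\quad \eps_1:=\frac{\eps}{(d+1)N},\quad
\theta^2:=\frac{\eps_1^2}{8\psi^2(t^2+|g|^2)} .
\end{equation}
For every face $S$, including the empty one, the \textbf{candidate} $a^S$ is the minimizer of
\[
J(a):=|Va-x'|^2+\theta^2\|a-\mu\|^2
\]
over the affine hull of $\mu$ and $\{e_j:j\in S\}$. Explicitly,
\begin{equation}\label{eq:cand}
a^S=(1-\tau_S)\mu+c^S,\qquad \tau_S:=c^S(S),
\end{equation}
where $c^S$ vanishes outside $S$ and solves
\begin{equation}\label{eq:system}
\sum_{j\in S}\left(\langle v_i-p,v_j-p\rangle+\theta^2\langle e_i-\mu,e_j-\mu\rangle\right)c_j^S=\langle v_i-p,g\rangle,\qquad i\in S.
\end{equation}
Since $|S|\le d<n$, the vector $\mu$ has a positive entry outside $S$. The vectors $e_j-\mu$, $j\in S$, are therefore independent. So the system is positive definite, and Cramer's rule solves it.

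Each candidate receives a penalty $E_S$ and a score $q_S$:
\begin{align}
E_S&:=\eps+\sqrt{|Va^S-x'|^2+\eps_1^2}+\sum_{j\in S}[-a_j^S]_{\eps_1}+[a^S(S)-1]_{\eps_1},\label{eq:E}\\
q_S&:=E_S/f(\tau_S),\qquad f(\tau):=2+\tau/\sqrt{1+\tau^2}\in(1,3).\label{eq:q}
\end{align}
The entries of $a^S$ outside $S$ have a common sign and sum to $1-a^S(S)$. Hence $E_S\ge\eps+\df(a^S)$.
The factor $f$ is needed only for locality.
With $\omega_S$ the Shepard weights of the $q_S$, put
\begin{equation}\label{eq:abar}
\bar a:=\sum_S\omega_Sa^S=\Big(1-\sum_S\omega_S\tau_S\Big)\mu+\sum_S\omega_Sc^S .
\end{equation}
Our coordinates $\lambda$ are given by (\ref{eq:lambda}) with $a=\bar a$.

The analysis uses interpolation along a chord, as in the method of Gordon and Wixom~\cite{GW74}. The chord is never computed.
If $g\ne0$, let $z$ be the first point of $\Gamma$ on the ray from $x'$ in the direction $g$, and put $\tau_1:=|g|/|z-p|$.
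If $g=0$, let $z$ be a point of $\Gamma$ nearest to $x'$, and put $\tau_1:=0$. In both cases
\begin{equation}\label{eq:ray}
0\le\tau_1<1,\qquad \tau_1(z-p)=g,\qquad [x',z)\subset\Omega .
\end{equation}
Let $T$ be a facet with $z\in\Gamma_T$.

\begin{lemma}\label{lem:good}
There is a face $S_*\subset T$ such that, with $\tau_*:=\tau_{S_*}$,
\[
c^{S_*}\ge0,\qquad 0\le\tau_*<1,\qquad |Va^{S_*}-x'|\le\eps_1,\qquad E_{S_*}\le(1+1/N)\eps .
\]
\end{lemma}
\begin{proof}
Let $Q$ be the simplex with vertices $\mu$ and $e_j$, $j\in T$. The vector $a^\circ:=\mu+\tau_1(\varphi(z)-\mu)$ lies in $Q$, and $Va^\circ=x'$.
Since $\rho_T\le|z-x|$, we have
\[
\|\varphi(z)-\mu\|\le L_T|z-x|+\|b^T-\mu\|\le\sqrt2\,\psi\,|z-x| .
\]
Also $|z-x'|\ge|z-x|/2$, so $\tau_1\le|g|/|z-x'|\le2|g|/|z-x|$.
Thus $\|a^\circ-\mu\|^2\le8\psi^2|g|^2$, and $J(a^\circ)\le\eps_1^2$.

Let $a$ minimize $J$ on $Q$. Then $|Va-x'|\le\eps_1<\delta/2\le\dist(x',\Gamma)$.
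So $Va\notin\Gamma$, and the vertex $\mu$ has positive weight in $a$.
Let $S_*$ consist of those $j\in T$ for which the vertex $e_j$ has positive weight in $a$.
Then $a$ lies in the relative interior of the face of $Q$ spanned by $\mu$ and these $e_j$.
It therefore minimizes the strictly convex function $J$ on the affine hull of that face, so $a=a^{S_*}$.
This proves the first three claims. Since $a\ge0$ and $d\ge2$,
\[
E_{S_*}\le\eps+\sqrt2\,\eps_1+\frac{d+1}2\eps_1\le\eps+(d+1)\eps_1=(1+1/N)\eps.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
On every polytope, and for every power of two $N\ge2$, the map $\lambda$ satisfies P1, P2 and P4--P6, with $\lambda_j\ge\rho/(3nN)$.
All $n$ coordinates of a point are computed with $O(m\log N)$ operations, where the implied constant depends only on $d$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:good} gives $f(\tau_*)\ge2$ and $q_{S_*}\le3\eps/4$. By convexity and (\ref{eq:shepard}),
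\begin{equation}\label{eq:defect}
\df(\bar a)\le\sum_S\omega_SE_S\le3\sum_S\omega_Sq_S\le\frac94M\eps<\frac t{2n}.
\end{equation}
Lemma~\ref{lem:correct} now gives P1, P2 and the lower bound.

Property P6 holds by construction. Every radicand and every denominator is positive, by Lemma~\ref{lem:dist} and the positive definiteness of the linear systems involved. This gives P4.
Two affinely equivalent configurations differ by an orthogonal map after normalization, and the formula depends only on inner products. This gives P5.

For the operation count, note that $n\le dm$, and that $b^S$ and $c^S$ have at most $d$ non-zero entries.
Once $p$ and $\|\mu\|^2$ are known, $\|b^F-\mu\|^2$ and each entry of (\ref{eq:system}) cost $O(1)$ operations.
So does $E_S$, since $Va^S=(1-\tau_S)p+Vc^S$.
The $N$th powers are formed by repeated squaring, and $\bar a$ is assembled from the last expression in (\ref{eq:abar}).
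\end{proof}

\section{Boundary Values and Derivative Bounds}
\label{sec:deriv}

In this section $C\ge1$ denotes a quantity bounded by a polynomial in $n$, $L$ and $N$. The polynomial depends only on $d$ and on the order of the derivative being estimated. Note that $M\le(n+1)^d$.
We use three classes of smooth functions on $\Omega$, applied entrywise to vectors and matrices:
\begin{align*}
\phi\in\cS^r&\quad\text{if}\quad |D^k\phi|\le C\delta^{r-k}\ \text{ for all }k\ge0;\\
\phi\in\cL\ &\quad\text{if}\quad |D^k\phi|\le C\delta^{1-k}\ \text{ for all }k\ge1;\\
\phi\in\cR\ &\quad\text{if}\quad \phi>0\ \text{ and }\ |D^k\phi|\le C\phi\,\delta^{-k}\ \text{ for all }k\ge1.
\end{align*}

\begin{lemma}\label{lem:rules}
The following rules hold, where all sums have at most $C$ terms.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\cS^r\cS^s\subset\cS^{r+s}$, and $\cS^1$ consists of the $\phi\in\cL$ with $|\phi|\le C\delta$. The $\phi\in\cL$ with $|\phi|\le C$ lie in $\cS^0$. They are closed under products, and under reciprocals when $\phi\ge1$.
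\item $\cR$ is closed under sums, products, and real powers with exponent of modulus at most $N$. It contains every $\phi\in\cL$ with $\phi\ge\delta/C$ and every $\phi\in\cS^r$ with $\phi\ge\delta^r/C$. If $\phi\in\cR$ and $\phi\le C\delta^r$, then $\phi\in\cS^r$.
\item Let $\phi_i\in\cL$. Then $(\sum\phi_i^2)^{1/2}\in\cL$ if this function is at least $\delta/C$, and $(\sum\phi_i^{-2})^{-1/2}\in\cL$ if all $\phi_i\ge\delta/C$. In particular, $[\phi_1]_{\phi_2}\in\cL$ if $\phi_2\ge\delta/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rules (a) and (b) follow from the product and chain rules and $\delta\le1$.
For (c), both $\Phi(y)=(\sum y_i^2)^{1/2}$ and $\Phi(y)=(\sum y_i^{-2})^{-1/2}$ satisfy $|D^l\Phi|\le C\Phi^{1-l}$ for $l\ge1$.
For the second function this follows by induction from $\partial_i\Phi=(\Phi/y_i)^3$ and $\Phi\le y_i$.
In a $k$th derivative of the composition, each term containing $D^l\Phi$ is therefore at most $C\delta^{1-l}\delta^{l-k}$.
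\end{proof}

\begin{theorem}\label{th:deriv}
Let $x\in\Omega$ and let $y$ be a point of $\Gamma$ nearest to $x$. Then
\begin{equation}\label{eq:deriv}
\|\lambda(x)-\varphi(y)\|\le C\delta,\qquad \|D^k\lambda(x)\|\le C\delta^{1-k}\quad(k\ge1).
\end{equation}
Consequently P3 holds, and $\lambda$ is $C$-Lipschitz on $\overline\Omega$ for the Euclidean distance.
\end{theorem}
\begin{proof}
We follow the stages of the formula. Their number depends only on $d$, so all constants remain polynomial.

\emph{The distance.}
The affine functions $x-\pi_S$, $b^S$ and $\ell_j$ lie in $\cL$.
By Lemma~\ref{lem:dist}, the functions $\rho_S$, $r_k$ and $(h_S^2+u_S^2)^{1/2}$ are at least $\delta/C$.
Rule (c) and induction on the dimension show that $u_S$, $\rho_S$ and $r_k$ lie in $\cL$.
Hence $\rho_S\in\cR$, and $t,\eps,\eps_1$ lie in $\cS^1$ and are at least $\delta/C$.

\emph{The boundary data.}
By (c) and (\ref{eq:sigma}), $\sigma_S\in\cL\cap\cR$, so $w_S\in\cR$. By (\ref{eq:shepard}) and (\ref{eq:sigma}), $w_S\le C\delta/\Delta_S$.
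Comparing with a point of $\Gamma_S$ nearest to $x$, Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:bS}
\|b^S(x)-\varphi(y)\|\le L\Delta_S+L(\Delta_S+\delta)\le3L\Delta_S .
\end{equation}
Hold $y$ fixed and differentiate $\nu-\varphi(y)=\sum_Sw_S(b^S-\varphi(y))$ at $x$.
For $k\ge0$, the $k$th derivative of each term is at most
\[
C\frac{\delta}{\Delta_S}\left(\delta^{-k}\Delta_S+\delta^{1-k}\right)\le C\delta^{1-k}.
\]
Thus $\nu\in\cL$ and $\|\nu-\varphi(y)\|\le C\delta$.
Since $\varphi(y)\ge0$, the function $[\nu_j]_t\in\cL$ is within $C\delta$ of $\varphi_j(y)$, and $[-\nu_j]_t\le C\delta$.
The identity in (\ref{eq:plus}) then gives $[\nu_j]_t\ge\delta/C$. Also $1\le Z\le1+C\delta$. By (a) and (b),
\begin{equation}\label{eq:muest}
\mu_j\in\cL\cap\cR,\qquad \mu_j\ge\delta/C,\qquad \|\mu-\varphi(y)\|\le C\delta .
\end{equation}

\emph{The parameters.}
We have $g\in\cL$ and $|g|\le t+\delta+\|\varphi(y)-\mu\|\le C\delta$, so $g\in\cS^1$.
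By (\ref{eq:bS}) and (\ref{eq:muest}), $\|D^k(b^F-\mu)\|\le C\Delta_F\delta^{-k}$ for all $k\ge0$.
Since $1/\rho_F\in\cR$ and $1/\rho_F\le C/\Delta_F$, we get $(b^F-\mu)/\rho_F\in\cS^0$.
Thus $\psi^2\in\cS^0$, and $\psi\ge1$. It follows from (b) that $\theta^2\in\cS^0$ and $\theta^2\ge1/C$.

\emph{The candidates.}
The system (\ref{eq:system}) can degenerate near $\Gamma$, so we change basis.
For non-empty $S$, let $\hat\mu_j:=\mu_j/\mu(S^c)$ for $j\notin S$ and $\hat\mu_j:=0$ for $j\in S$. By (b), $\hat\mu\in\cS^0$.
Replacing $\mu$ by $\hat\mu$ does not change the affine hull that defines $a^S$.
If $B$ is the matrix with columns $e_j-\hat\mu$, $j\in S$, then
\[
a^S-\mu=BG^{-1}B^TV^Tg,\qquad G:=B^T(V^TV+\theta^2I)B .
\]
The rows of $B$ indexed by $S$ form an identity matrix, so all eigenvalues of $G$ are at least $\theta^2$.
As $B,G\in\cS^0$, Cramer's rule gives $G^{-1}\in\cS^0$. Therefore
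\[
a^S-\mu\in\cS^1,\qquad \tau_S=\frac{(\mu-a^S)(S^c)}{\mu(S^c)}\in\cS^0 .
\]
Both statements are trivial for the empty face.

\emph{The average and the correction.}
By (c), $E_S\in\cL$. Since $E_S\ge\eps$, we have $E_S\in\cR$. Also $f(\tau_S)\in\cS^0$ and $f>1$.
So $q_S$ and $\omega_S$ lie in $\cR$, and $\omega_S\le1$ gives $\omega_S\in\cS^0$.
Hence $\bar a-\mu=\sum_S\omega_S(a^S-\mu)\in\cS^1$. The identity
\[
(1+t)(\lambda-\mu)=(\bar a-\mu)+t\left(\tfrac1n\one-\mu\right)+V^T\big(g-V(\bar a-\mu)\big)
\]
shows that $\lambda-\mu\in\cS^1$. Together with (\ref{eq:muest}), this proves (\ref{eq:deriv}).

Finally, set $\lambda:=\varphi$ on $\Gamma$ and take $x_1,x_2\in\overline\Omega$.
If the segment between them lies in $\Omega$, the gradient bound gives $\|\lambda(x_1)-\lambda(x_2)\|\le C|x_1-x_2|$.
Otherwise it meets $\Gamma$, so both points are within $|x_1-x_2|$ of $\Gamma$. The same bound then follows from the first inequality in (\ref{eq:deriv}) and Lemma~\ref{lem:basic}(i).
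\end{proof}

\section{Interior Locality}
\label{sec:local}

In cage-based deformation, a vertex should have little influence on points from which it is separated by the exterior~\cite{JMDGS07}.
Strictly positive coordinates cannot vanish at such points, so we formulate this requirement with a tolerance.

\begin{definition}
A non-empty face $S$ is \textbf{$\eta$-visible} from $x$ if some segment contained in $\Omega$ comes within distance $\eta$ of both $x$ and $\Gamma_S$.
A vertex is \textbf{$\eta$-hidden} from $x$ if every face containing it is disjoint from every $\eta$-visible face.
\end{definition}

Among the points where the ray in (\ref{eq:ray}) meets $\Gamma$, the first receives the largest weight $\tau$. The factor $f(\tau_S)$ thus favors visible faces.

\begin{theorem}\label{th:local}
There is a $C_0$, bounded by a polynomial in $n$ and $L$ that depends only on $d$, with the following property.
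If $0<\eta\le1$ and $N\ge C_0\eta^{-3}$, then for every $x\in\Omega$ the set $H$ of vertices that are $\eta$-hidden from $x$ satisfies
\[
\sum_{j\in H}\lambda_j(x)\le\eta .
\]
\end{theorem}
\begin{proof}
Put $\kappa:=\eta^2/(100L)$. Let $U$ be the set of vertices of $\eta$-visible faces, so that $H\subset U^c$.

A non-empty face $S$ that is not $\eta$-visible has $\Delta_S\ge\delta+\eta$, because the open ball of radius $\delta$ about $x$ lies in $\Omega$.
By (\ref{eq:shepard}), (\ref{eq:sigma}) and $t\le\delta/N$, such a face has
\[
w_S\le\left(\frac{1+(d+1)/N}{1+\eta/\delta}\right)^N\le\frac{e^{d+1}}{N\eta}.
\]
Only these faces contribute to $\nu_j$ for $j\notin U$, and $\|b^S\|_1\le\sqrt d\,(1+2L)$.
Moreover $\mu_j\le|\nu_j|+t/2$ and $t\le1/N$. We can therefore choose $C_0$ so that
\begin{equation}\label{eq:small}
\mu(U^c)\le\kappa,\qquad t\le\kappa,\qquad \frac{25M}{N\kappa}\le\frac\eta8 .
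\end{equation}
In particular, $\eps_1\le2\eps\le\kappa$.

Call a face $S$ \emph{competitive} if $E_S\le2\eps$ and $\tau_S\ge\tau_*-\kappa$.
If $E_S>2\eps$, then $q_{S_*}/q_S\le\frac34(1+1/N)$.
If $\tau_S<\tau_*-\kappa$, then $f(\tau_S)\le(1-\kappa/9)f(\tau_*)$, since $f$ is increasing, $f'>1/3$ on $[-1,1]$, and $f<3$.
In either case $q_{S_*}/q_S\le(1+1/N)(1-\kappa/9)$, so $\omega_S\le e(1-\kappa/9)^N\le25/(N\kappa)$.
The faces that are not competitive thus have total weight at most $\eta/8$.

We claim that every competitive face satisfies
\begin{equation}\label{eq:claim}
a^S(H)\le\eta/4+5\kappa .
\end{equation}
Write $\tau:=\tau_S$ and $c:=c^S$.
If $\tau\ge1$, Lemma~\ref{lem:basic}(ii) would give $\dist(x',\Gamma)\le2E_S\le4\eps<\delta/2$, which is false.
Hence $0<1-\tau\le2$, and $a^S(H)\le2\kappa+c(H)$. This proves (\ref{eq:claim}) if $S\cap H=\emptyset$.

Otherwise $S$ is non-empty and $S\cap U=\emptyset$. Then $\mu(S)\le\kappa$, and (\ref{eq:cand}) gives $\|c_-\|_1\le2\eps+2\kappa\le3\kappa$.
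Since $c(H)\le\tau+\|c_-\|_1$, it suffices to show that $\tau\le\eta/4$.
Suppose that $\tau>\eta/4$, and put $z_S:=Vc_+/\|c_+\|_1\in\Gamma_S$. From
\[
Va^S-x'=\tau(z_S-p)-g+\sum_j(c_j)_-(z_S-v_j)
\]
we obtain
\begin{equation}\label{eq:near}
|\tau(z_S-p)-g|\le2\eps+6\kappa\le7\kappa .
\end{equation}

If $\tau>\tau_1$, the point $p+g/\tau$ lies on the segment $[x',z)\subset\Omega$. By (\ref{eq:near}) it is within $28\kappa/\eta\le\eta$ of $z_S$.
Since $|x-x'|\le\eta$, the face $S$ is $\eta$-visible, contrary to $S\cap U=\emptyset$.

Suppose then that $\tau\le\tau_1$. The facet $T$ is $\eta$-visible by (\ref{eq:ray}), so $S\cap T=\emptyset$.
Consider the numbers $s\ge0$ for which some $z'\in\Gamma_T$ has $|s(z'-p)-g|\le\kappa$.
They form an interval, because the pairs $(s,s(z'-p))$ form a convex cone.
This interval contains $\tau_1$ by (\ref{eq:ray}) and $\tau_*$ by Lemma~\ref{lem:good}. So it contains $s:=\max(\tau,\tau_*)$, and $|s-\tau|\le\kappa$.
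For the corresponding $z'$, (\ref{eq:near}) and $|z'-p|\le2$ give $\tau|z'-z_S|\le10\kappa$.
Hence $|z'-z_S|\le40\kappa/\eta<\gamma$, which contradicts $S\cap T=\emptyset$. This proves (\ref{eq:claim}).

Every face satisfies $a^S(H)\le1+E_S$. With (\ref{eq:defect}) and (\ref{eq:claim}), this gives $\bar a(H)\le\eta/4+5\kappa+\eta/8+t$.
Finally, (\ref{eq:lambda}) and (\ref{eq:defect}) yield
\[
\lambda(H)\le(1+t)\lambda(H)\le\bar a(H)+3t/2\le3\eta/8+8\kappa\le\eta.\qedhere
\]
\end{proof}

With the least admissible $N$, evaluation at a point costs $O(m\log(nL/\eta))$ operations.

\section{Applications and Extensions}
\label{sec:appl}

We return to the original variables and take $N=2$.
The first application is to bijective mappings.
Schneider, Hormann and Floater~\cite{SHF13} obtain such mappings by composing barycentric maps along a path of cages.
Their argument needs a uniform gradient bound, and Theorem~\ref{th:deriv} supplies one for non-convex cages in every dimension.

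\begin{corollary}
Let $V(s)$, $0\le s\le1$, be a continuous path of cages with the same complex, and let $\Omega$ be a polytope bounded by the cage $V(0)$.
Then a finite composition of closed-form barycentric maps takes $\overline\Omega$ onto the closure of a polytope bounded by $V(1)$.
This composition is bi-Lipschitz, analytic in $\Omega$, and affine on each facet.
\end{corollary}
\begin{proof}
By compactness and Theorem~\ref{th:deriv}, the coordinates of all polytopes bounded by these cages have a common Lipschitz constant $\Lambda$.
Divide the path so that consecutive cages satisfy $\|\tilde V-V\|\le1/(2\Lambda)$ in operator norm.
The barycentric map is $\tilde V\lambda(x)=x+(\tilde V-V)\lambda(x)$. By Kirszbraun's theorem, its second term extends to a $\frac12$-Lipschitz map on $\R^d$.
The map itself therefore extends to a bi-Lipschitz homeomorphism of $\R^d$.
By P3 it takes each facet affinely onto the corresponding facet of $\tilde V$, so it takes a polytope bounded by $V$ onto one bounded by $\tilde V$.
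\end{proof}

The second application is to finite elements.
On convex polygons, Rand, Gillette and Bajaj~\cite{RGB14} build quadratic serendipity elements from products of coordinates, by distributing the products that vanish on the boundary among the remaining ones.
We apply their technique to non-convex cells, choosing the coefficients by least squares.

Let $d\in\{2,3\}$ and $1\le k\le d$, and let $\cP_k$ be the polynomials of degree at most $k$.
Let $A$ be the set of multi-indices $\alpha\in\mathbb N^n$ of order $k$ whose support is a face. For $\alpha\in A$ put
\[
x_\alpha:=V\alpha/k,\qquad \chi_\alpha:=\prod_j\binom{k\lambda_j}{\alpha_j}.
\]
By P3, the $\chi_\alpha$ restrict on $\Gamma$ to the Lagrange basis of degree $k$ with nodes $x_\alpha$.
A polynomial in $\cP_k$ that vanishes at all nodes vanishes on the hyperplane of every facet.
There are more than $d$ such hyperplanes, since the complement of $d$ or fewer has no bounded component. The polynomial is therefore zero.
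So the nodal values of a function $u$ have a unique least squares fit $\Pi u\in\cP_k$, and we define
\[
\mathcal Iu:=\Pi u+\sum_{\alpha\in A}(u-\Pi u)(x_\alpha)\,\chi_\alpha .
\]
This operator uses only boundary nodes and reproduces $\cP_k$. On each facet it is Lagrange interpolation, so the element is $H^1$-conforming on meshes whose cells meet along common faces.

\begin{corollary}
Suppose that $\Omega$ has diameter $h$ and at most $n_0$ vertices, and that disjoint faces are at least $\gamma_0h$ apart. Let $\mathcal B$ be the ball of radius $h$ about $v_1$. Then
\[
|u-\mathcal Iu|_{H^1(\Omega)}\le C(n_0,\gamma_0)\,h^k\,|u|_{H^{k+1}(\mathcal B)} .
\]
\end{corollary}
\begin{proof}
Translate and scale so that $v_1=0$ and $h=1$. Only finitely many complexes occur.
For each of them, the matrices $V$ with $v_1=0$, diameter one and the given separation form a compact set. All of these are cages, by the proof of Lemma~\ref{lem:basic}(i).
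By Alexander duality, the number of components of $\R^d\setminus\Gamma$ depends only on the complex, so each of these cages encloses a bounded region.
Hence the normalizing map, its inverse and $\Pi$ are defined and continuous on the whole compact set, and are uniformly bounded there.
Theorem~\ref{th:deriv} and the Sobolev embedding give $\|\mathcal Iu\|_{H^1(\Omega)}\le C\|u\|_{H^{k+1}(\mathcal B)}$.
Apply this to $u-P$, where $P\in\cP_k$ satisfies the Bramble--Hilbert estimate $\|u-P\|_{H^{k+1}(\mathcal B)}\le C|u|_{H^{k+1}(\mathcal B)}$~\cite{BS08}.
\end{proof}

The square roots in P6 cannot be removed, even if positivity is given up.
Wachspress already turned to irrational functions for concave elements~\cite{W75}. We include the short argument for general polytopes.

\begin{proposition}
If a connected polytope admits a rational map $\lambda$ satisfying P3, then it is convex.
\end{proposition}
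\begin{proof}
Let $Y$ be the hyperplane of a facet $F$, and write $\lambda_j=P/Q$ in lowest terms.
If $Q$ vanished on all of $Y$, then $P$ would not, and $\lambda_j$ would be unbounded near some point of $\Gamma_F$.
So $Q|_Y\ne0$. By P3, $P=b^F_jQ$ on $\Gamma_F$, and hence on $Y$. Thus $\lambda=b^F$ on $Y\cap\Omega$.

Suppose that $x\in Y\cap\Omega$. Some ray in $Y$ starting at $x$ avoids the convex set $\Gamma_F$. It first meets $\Gamma$ at a point $y\notin\Gamma_F$.
But $\varphi(y)=b^F(y)$ is supported in $F$, which forces $y\in\Gamma_F$.
Hence $\Omega$ avoids all facet hyperplanes, and so lies in one open cell of their arrangement.
That cell is convex and does not meet $\partial\Omega$, so it equals $\Omega$.
\end{proof}

We close with the limitations of the construction.
The operation count refers to exact arithmetic, and we report no numerical experiments.
The tolerances in (\ref{eq:param}) are chosen for the worst case. The coordinates may therefore pass from one candidate to another over short distances, and the polynomial bounds of Theorem~\ref{th:deriv} are large.
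It would be useful to know how far these tolerances can be relaxed, and whether some formula of linear length has a gradient bound independent of $n$.

\end{document}
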